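\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
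\newcommand{\Cu}{\mathrm{C}}
\newcommand{\Far}{\mathfrak{F}_\ell}
\newcommand{\SK}{\mathcal{M}_{\mathcal{SK}}}
\newcommand{\Tw}{\mathsf{Twist}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[1]{\smallskip\emph{Step #1}:}

\begin{document}
\title{Slopes, strict transforms and monodromy for $3$-fold flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

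\begin{abstract}
We give a short proof of the theorem of Donovan and Wemyss describing derived monodromy on the stringy K\"ahler moduli space of an irreducible $3$-fold flop, for every length $\ell$ and allowing Gorenstein terminal singularities. Their simples helix is the list of stable sheaves on the flopping curve, ordered by slope, and the slopes are the fractions with denominator at most $\ell$. Each gap between consecutive slopes carries one tilting bundle. Its strict transform is a tilting bundle on the flop, and so gives a derived equivalence. Neighbouring equivalences differ by a twist functor, and the monodromy relation is a telescoping product. The proof needs neither the classification of rigid reflexive modules nor calculations on individual Dynkin diagrams.
\end{abstract}
\maketitle

\section{Introduction}

The derived symmetries of a $3$-fold flop are expected to be monodromies on its stringy K\"ahler moduli space (SKMS). For flops of length one this was established by Toda \cite{Toda}. For an arbitrary irreducible flop it is the main theorem of Donovan and Wemyss \cite{DW}, who identified the monodromies with twists around an explicit helix of sheaves. This paper proves their theorem directly, using slope stability on the curve and vector bundles on the two sides of the flop.

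\subsection{The SKMS}\label{intro SKMS}
Let $X\to\Spec R$ be a flopping contraction of an irreducible curve $\Cu$ of length $\ell\in\{1,\hdots,6\}$, where $R$ is complete local and $X$ is Gorenstein terminal. Write $X^+$ for the flop, and $\sF\colon\Db(\coh X)\to\Db(\coh X^+)$ and $\sF^+\colon\Db(\coh X^+)\to\Db(\coh X)$ for the two flop functors.

Consider the Farey set $\Far=\{d/r\mid d\in\mathbb{Z},\ 1\leq r\leq \ell\}$, listed as
\[
\hdots<\mu_{-1}<\mu_0=0<\mu_1<\hdots.
\]
Then $\mu_{i+N}=\mu_i+1$, where $N=1,2,4,6,10,12$ for $\ell=1,\hdots,6$. These are the helix periods of \cite{DW}. The SKMS is the sphere with its two poles and $N$ equatorial points removed \cite[7.12]{HW}, \cite[2.7]{DW}. As in \cite{DW}, the theorems below concern this punctured sphere, and we present it as
\[
\SK=(\mathbb{C}\setminus\Far)/\mathbb{Z}.
\]
Take as basepoints the images $p$ and $p^+$ of $\sqrt{-1}$ and $-\sqrt{-1}$. Let $\alpha$ be the horizontal loop at $p$ running to the right, and $\alpha^+$ the horizontal loop at $p^+$ running to the left. Let $\gamma_i$ be the image of a path from $\sqrt{-1}$ to $-\sqrt{-1}$ which crosses the real axis once, between $\mu_{i-1}$ and $\mu_i$.
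\[
\begin{tikzpicture}[>=stealth,scale=0.95]
\draw[black!30] (-3.2,0)--(5,0);
\foreach \x/\lab in {-2/{-1},0/0,2/1,4/2}
{\filldraw[fill=white] (\x,0) circle (2pt);
\node[below] at (\x,-0.05) {$\scriptstyle\mu_{\lab}$};}
\filldraw (0,1.2) circle (1.3pt) node[above] {$\scriptstyle p$};
\filldraw (0,-1.2) circle (1.3pt) node[below] {$\scriptstyle p^+$};
\draw[->] (0,1.2)--node[above]{$\scriptstyle\alpha$}(5,1.2);
\draw[->] (0,-1.2)--node[below]{$\scriptstyle\alpha^+$}(-3.2,-1.2);
\draw[->,shorten >=3pt] (0,1.2) .. controls (-1.2,0.5) and (-1.2,-0.5) .. (0,-1.2);
\draw[->,shorten >=3pt] (0,1.2) .. controls (1.2,0.5) and (1.2,-0.5) .. (0,-1.2);
\draw[->,shorten >=3pt] (0,1.2) .. controls (4,0.8) and (4,-0.8) .. (0,-1.2);
\node at (-1.15,0.3) {$\scriptstyle\gamma_0$};
\node at (1.15,0.3) {$\scriptstyle\gamma_1$};
\node at (3.2,0.3) {$\scriptstyle\gamma_2$};
\end{tikzpicture}
\]
Paths are composed like functions. The loops at $p$ around the punctures, oriented as in \cite[6.2]{DW}, are
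\[
q_i=\gamma_i^{-1}\gamma_{i+1},\qquad q_-=\alpha,\qquad q_+=\gamma_0^{-1}\alpha^+\gamma_0.
\]
The group $\pi_1(\SK,p)$ is generated by $q_0,\hdots,q_{N-1},q_\pm$, with the one relation $q_0\cdots q_{N-1}=q_+q_-$.

\subsection{The Simples Helix}\label{intro helix}
We recall the sheaves $\{\cS_i\}_{i\in\mathbb{Z}}$ of \cite[\S4.4]{DW}. For $1\leq a\leq \ell$, let $a\Cu$ be the thickening of $\Cu$ of multiplicity $a$ inside a general hyperplane section. For $\ell\geq5$, let $\cZ$ be the middle term of a non-split extension
\begin{equation}\label{Z}
0\to\cO_{3\Cu}\to\cZ\to\cO_{2\Cu}\to0.
\end{equation}
Its existence and uniqueness are proved in \ref{Z exists} and \ref{helix}. Put $\cS_0=\cO_\Cu(-1)$. When $\ell>1$, let $\cS_1,\hdots,\cS_{N/2}$ be $\cO_{\ell\Cu},\hdots,\cO_{2\Cu}$, with $\cZ$ inserted just before $\cO_{2\Cu}$ if $\ell\geq 5$. The other terms are given by
\[
\cS_{-i}=\cS_i^\omega:=\sExt^2_X(\cS_i,\cO_X)\quad(0<i<N/2),\qquad \cS_{i+N}=\cS_i\otimes\cO_X(1)\quad(i\in\mathbb{Z}).
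\]
Write $\{\cS_i'\}_{i\in\mathbb{Z}}$ for the corresponding sheaves on $X^+$.

Each $\cS_i$ has a universal noncommutative deformation $\cE_i$, namely its projective cover among the iterated self-extensions of $\cS_i$. The twist functor is the cone of evaluation
\begin{equation}\label{triangle}
\RHom_X(\cE_i,-)\Lo_{\End_X(\cE_i)}\cE_i\to\Id\to\Tw_{\cS_i}\to.
\end{equation}
Both are constructed in \S\ref{twists}.

\subsection{Monodromy}
The following two statements are \cite[1.3]{DW} and \cite[1.4]{DW}.

\begin{thm}[\ref{twist is shift}, \ref{action}]\label{main one}
Each $\cE_i$ is perfect and each $\Tw_{\cS_i}$ is an autoequivalence. There is a homomorphism $\pi_1(\SK,p)\to\Auteq\Db(\coh X)$ with
\[
q_i\mapsto\Tw_{\cS_i},\qquad q_-\mapsto-\otimes\cO_X(-1),\qquad q_+\mapsto\sF^{-1}\circ\big(-\otimes\cO_{X^+}(-1)\big)\circ\sF.
\]
\end{thm}

\begin{thm}[\ref{action}]\label{main two}
The groupoid $\pi_1(\SK,\{p,p^+\})$ acts on $\Db(\coh X)$ and $\Db(\coh X^+)$ as follows.
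\begin{enumerate}
\item The paths $\gamma_0$ and $\gamma_1^{-1}$ act by $\sF$ and $\sF^+$.
\item The polar loops $\alpha^{-1}$ and $(\alpha^+)^{-1}$ act by $-\otimes\cO_X(1)$ and $-\otimes\cO_{X^+}(1)$.
\item The loop $q_i$ at $p$ around $\mu_i$ acts by $\Tw_{\cS_i}$, and the loop $\gamma_{1-i}\gamma_{-i}^{-1}$ at $p^+$ around $\mu_{-i}$ acts by $\Tw_{\cS_i'}$.
\end{enumerate}
\end{thm}

\subsection{Method}
The proof consists of four statements, one for each of the remaining sections.
\begin{enumerate}
\item The sheaf $\cS_i$ is stable of slope $\mu_i$, and no other slope occurs (\ref{slopes}).
\item There is a tilting bundle $\cP_i$ whose two summands have slopes $\mu_{i-1}$ and $\mu_i$, and whose simples are $\cS_{i-1}[1]$ and $\cS_i$ (\ref{helix}).
\item The strict transform $\cP_i^+$ is a tilting bundle on $X^+$ (\ref{transform}).
\item The equivalence $\sG_i$ taking $\cP_i$ to $\cP_i^+$ satisfies $\Tw_{\cS_i}\cong\sG_i^{-1}\circ\sG_{i+1}$ (\ref{twist is shift}).
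\end{enumerate}
Hence $\Tw_{\cS_0}\circ\hdots\circ\Tw_{\cS_{N-1}}$ collapses to $\sG_0^{-1}\circ\sG_N$. Since $\sG_0=\sF$ and $\cP_N=\cP_0\otimes\cO(1)$, this is the required relation.

\subsection{Earlier Work}
The proof in \cite{DW}, which is the only one we know, begins with the Iyama--Wemyss description of mutation classes of rigid reflexive $R$-modules \cite{IW}. It computes the exchange numbers, and the cohomology of $\cO_{a\Cu}$, on individual Dynkin diagrams, and then finds the simples length by length by following dimension vectors through mutations. It also imports two functorial isomorphisms, which express $-\otimes\cO(-1)$ and the twists as products of mutation functors \cite{HW,DW2}. None of these results is used here. Apart from general homological algebra, our geometric inputs are listed in \S\ref{setting}. We do not treat the global and enumerative results of \cite{DW}.

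Several ingredients have known precedents.
\begin{itemize}[leftmargin=2em]
\item The fact that a brick gives a root, used in \ref{brick}, is due to Crawley-Boevey \cite{CB}. Stable modules and bricks for flops were studied by van Garderen \cite{vG1,vG2} and Shimpi \cite{Shimpi}, using \cite{IW}. The curves $a\Cu$ come from Katz \cite{Katz}, and the idea of lifting them to roots from \cite[2.2]{DW}.
\item The closest work to \S\ref{bundles} is that of Tomonaga \cite{Tom}, who classifies tilting bundles in relative dimension one by the chambers cut out by semistable sheaves, and describes the chambers for ADE fibres. His classification is much more general than the one in \ref{helix}; for a single curve there is a short direct argument, which we give. For minimal models over an isolated singularity he also matches tilting bundles with maximal modifying modules, which is close to \ref{transform} when $X$ is $\mathbb{Q}$-factorial. The construction in \ref{mutate} is silting mutation \cite{AI}.
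\item The freeness criterion \ref{free} is an easy case of a theorem of Dao \cite[3.4]{Dao}.
\item That neighbouring equivalences differ by a twist is the principle of window shifts \cite{DS,HLS}, developed through tilting bundles by Hara \cite{Hara}. The description of twists by two-sided ideals is from \cite{DW1}.
\end{itemize}

\section{Slopes, Roots and the Simples Helix}

This section finds the slopes of the stable sheaves supported on $\Cu$, by pulling them back to the minimal resolution of a Kleinian singularity.

\subsection{Setting}\label{setting}
Let $f\colon X\to\Spec R$ be as in \S\ref{intro SKMS}, where $(R,\m)$ is a complete local $\mathbb{C}$-algebra with residue field $\mathbb{C}$, and $\Cu\cong\mathbb{P}^1$ is the reduced closed fibre. All closed points of $X$ lie on $\Cu$, and $\rH^k(X,-)$ vanishes on coherent sheaves for $k\geq2$. Vector bundles on $X$ satisfy Krull--Schmidt.

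A vector bundle $\cP$ is \emph{tilting} if $\Ext^1_X(\cP,\cP)=0$ and $\cP$ generates $\mathrm{D}(\operatorname{Qcoh}X)$. In this case, with $\Lambda=\End_X(\cP)$, the functor $\RHom_X(\cP,-)$ is an equivalence onto the derived category of right $\Lambda$-modules, with inverse $-\Lo_\Lambda\cP$. It identifies $\Db(\coh X)$ with $\Db(\md\Lambda)$, and perfect complexes with perfect complexes.

We use the following standard facts.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{S1} \cite{Reid,Kollar} The ring $R$ and the completed local rings of $X$ at closed points are hypersurfaces with at worst isolated singularities. We have $\mathbf{R}f_*\cO_X=R$ and $f^!R\cong\cO_X$, and $\operatorname{Pic}X$ is generated by a line bundle $\cO_X(1)$ of degree one on $\Cu$. The flop $X^+$ has the same properties and the same length. On the common open set $X^\circ=\Spec R\setminus\{\m\}$, the bundles $\cO_X(1)$ and $\cO_{X^+}(-1)$ agree.
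\item\label{S2} \cite{Reid} For general $g\in\m$, the ring $R/g$ is an ADE singularity, and the surface $S=\{g=0\}\subset X$ is a partial crepant resolution of it. Thus the minimal resolution $Y$ of $\Spec R/g$ has a morphism $h\colon Y\to S$ with $\mathbf{R}h_*\cO_Y=\cO_S$, contracting all exceptional curves but one. By definition, $\ell$ is the coefficient of that curve in the highest root.
\item\label{S3} \cite[\S3.5]{VdB} There is an indecomposable vector bundle $\cM$, which is an extension of $\cO_X(1)$ by a trivial bundle, such that $\cO_X\oplus\cM$ is tilting.
\item\label{S4} \cite[4.2]{HomMMP}, see also \cite{BB}. The Bridgeland--Chen flop functor $\sF$ is Van den Bergh's equivalence $\RHom_X(\cP,-)\Lo_{\End_X(\cP)}\cP^+$, where $\cP=\cM^*\oplus\cO_X$ and $\cP^+$ is the reflexive sheaf on $X^+$ which agrees with $\cP$ on $X^\circ$.
\end{enumerate}
The only role of \ref{S4} is to recognise two of our equivalences as flop functors.

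Let $\coh_\Cu X$ be the category of coherent sheaves supported on $\Cu$. For $\cF\neq0$ in this category, let $\mult\cF$ be its length at the generic point of $\Cu$, and set
\[
\mu(\cF)=\chi(\cF)/\mult\cF\in\mathbb{Q}\cup\{\infty\}.
\]
We call $\cF$ \emph{stable} (respectively \emph{semistable}) if it is pure of dimension one and every proper nonzero subsheaf has slope less than (respectively at most) $\mu(\cF)$. The semistable sheaves of a given slope, together with zero, form a finite length abelian category whose simples are the stable ones. Tensoring by $\cO_X(1)$ preserves stability and adds one to the slope. The duality $(-)^\omega$ on pure one-dimensional sheaves preserves stability and negates the slope.

\subsection{Roots}
Let $L_1,\hdots,L_n$ be the exceptional curves on $Y$, where $h(L_1)=\Cu$. The \emph{level} of a cycle $\sum a_jL_j$ is $a_1$. The intersection form is even and negative definite, and its \emph{roots} are the cycles $D$ with $D^2=-2$. Every root is effective or anti-effective, and has level at most $\ell$. If $D\neq\pm D'$ are roots, then $|D\cdot D'|\leq1$.

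A sheaf $\cG$ supported on $\bigcup L_j$ has a support cycle $[\cG]$. Since $\omega_Y$ is trivial, Riemann--Roch and Serre duality for two such sheaves read
\begin{equation}\label{RR surface}
\chi_Y(\cG,\cG')=-[\cG]\cdot[\cG'],\qquad \Ext^2_Y(\cG,\cG')\cong\Hom_Y(\cG',\cG)^*.
\end{equation}

\begin{lemma}\label{brick}
A stable sheaf $\cF$ is a sheaf on $S$, the unit $\cF\to h_*h^*\cF$ is an isomorphism, and $[h^*\cF]$ is a root of level $\mult\cF$. In particular $\mu(\cF)\in\Far$.
\end{lemma}
\begin{proof}
Since $\End_X(\cF)=\mathbb{C}$ and $g$ acts nilpotently, $g$ acts as zero. Locally on $S$, choose a presentation $\cO^s\to\cO^t\to\cF\to0$. The kernel of $\cO_Y^t\to h^*\cF$ is a quotient of $\cO_Y^s$, so its $\mathbf{R}^1h_*$ vanishes. Therefore the unit is surjective. Its kernel has finite support, and so is zero by purity.

Adjunction now gives $\End_Y(h^*\cF)=\End_S(\cF)=\mathbb{C}$. By \eqref{RR surface},
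\[
0<-[h^*\cF]^2=2-\dim\Ext^1_Y(h^*\cF,h^*\cF)\leq 2,
\]
so $[h^*\cF]$ is a root. Its level is $\mult\cF$, because $h$ is an isomorphism over the generic point of $\Cu$.
\end{proof}

As $S$ is normal, it contains exactly one subscheme $a\Cu$ which is supported on $\Cu$, has multiplicity $a$, and has no embedded points.

\begin{lemma}\label{thickenings}
Let $1\leq a\leq\ell$. Roots of level $a$ exist, and each such root $D$ satisfies $h_*\cO_D\cong\cO_{a\Cu}$. The sheaf $\cO_{a\Cu}$ is stable of slope $1/a$.
\end{lemma}
\begin{proof}
Every effective root $D$ other than the $L_j$ can be written $D'+L_j$, where $D'$ is an effective root and $D'\cdot L_j=1$. Descending from the highest root in this way, we meet every level from $\ell$ to $1$. By induction, the sequences
\[
0\to\cO_{L_j}(-1)\to\cO_D\to\cO_{D'}\to0
\]
show that $\rH^0(\cO_D)=\mathbb{C}$ for every effective root.

Let $D$ have level $a$. The image of $\cO_S\to h_*\cO_D$ is the structure sheaf of a subscheme of multiplicity $a$. Its only sections are constants, so it has no embedded points, and hence it is $\cO_{a\Cu}$. We have $\rH^1(\cO_{a\Cu})=0$, since $\cO_{a\Cu}$ is a quotient of $\cO_X$. Thus the finite length sheaf $h_*\cO_D/\cO_{a\Cu}$ has no sections, and is zero.

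It follows that $\chi(\cO_{a\Cu})=1$. A proper subsheaf of $\cO_{a\Cu}$ contains no nonzero constant, so it has no sections and has $\chi\leq0$. This proves stability.
\end{proof}

\begin{lemma}\label{Z exists}
If $\ell\geq5$, a non-split extension \eqref{Z} exists. The middle term of any such extension is stable of slope $2/5$.
\end{lemma}
\begin{proof}
By \ref{brick} and \ref{thickenings}, $A=[h^*\cO_{2\Cu}]$ is a root of level $2$. Let $\Theta\neq0$ be the sum of all roots of level $5$. For $j\neq1$ the reflection in $L_j$ permutes these roots, so $\Theta\cdot L_j=0$. Then $\Theta^2<0$ forces $\Theta\cdot L_1<0$, and hence $\Theta\cdot A<0$. So some root $D$ of level $5$ has $D\cdot A=-1$. The cycle $B=D-A$ is a root of level $3$ with $A\cdot B=1$.

By \eqref{RR surface}, $\chi_Y(h^*\cO_{2\Cu},\cO_B)=-1$, so there is a non-split extension
\[
0\to\cO_B\to\cG\to h^*\cO_{2\Cu}\to0.
\]
Since $\cO_B$ is a quotient of $\cO_Y$, we have $\mathbf{R}^1h_*\cO_B=0$. By \ref{brick} and \ref{thickenings}, applying $h_*$ gives an extension \eqref{Z}. A splitting of it would split $\cG$, by adjunction.

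Now let \eqref{Z} be any non-split extension. Then $\cZ$ is pure, with $\mult\cZ=5$ and $\chi(\cZ)=2$. These numbers are coprime, so it suffices to prove semistability. If that fails, $\cZ$ has a stable subsheaf $\cF$ of slope greater than $2/5$. As $\mult\cF\leq5$, in fact $\mu(\cF)\geq1/2$. Thus $\Hom_X(\cF,\cO_{3\Cu})=0$, so the map $\cF\to\cO_{2\Cu}$ is nonzero. By stability it is an isomorphism, and this splits the extension.
\end{proof}

\begin{cor}\label{slopes}
The sheaf $\cS_i$ is stable of slope $\mu_i$ for all $i\in\mathbb{Z}$. The set of slopes of stable sheaves is $\Far$.
\end{cor}
\begin{proof}
Since $\ell\leq6$, the elements of $\Far\cap(0,1/2]$ are $1/\ell,\hdots,1/2$, together with $2/5$ if $\ell\geq5$. So \ref{thickenings} and \ref{Z exists} prove the first claim for $0\leq i\leq N/2$, and duality and tensoring prove it for all $i$. The second claim then follows from \ref{brick}.
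\end{proof}

\section{Tilting Bundles and Farey Intervals}\label{bundles}

In this section we attach a tilting bundle to each interval $(\mu_{i-1},\mu_i)$. Its simples are recognised by their slopes.

\subsection{Tilting Pairs}
For a nonzero vector bundle $\cV$ on $X$, set $\mu(\cV)=\deg(\cV|_\Cu)/\rk\cV$. For $\cF\in\coh_\Cu X$, filtering by sheaves on $\Cu$ gives
\begin{equation}\label{RR}
\chi(\cV,\cF)=\rk\cV\cdot\chi(\cF)-\deg(\cV|_\Cu)\cdot\mult\cF.
\end{equation}
For $\cF\neq0$, this has the same sign as $\mu(\cF)-\mu(\cV)$. The functor $\Ext^1_X(\cV,-)$ is right exact on $\coh X$, and the higher Ext groups vanish. So for $x\in\mathrm{D}^-(\coh X)$ there are exact sequences
\begin{equation}\label{two columns}
0\to\Ext^1_X(\cV,\cH^{k-1}x)\to\Hom(\cV,x[k])\to\Hom_X(\cV,\cH^kx)\to0.
\end{equation}

\begin{defin}
A \emph{tilting pair} $(\cU,\cV)$ consists of two indecomposable vector bundles such that $\mu(\cU)<\mu(\cV)$ and $\Ext^1_X(\cU\oplus\cV,\cU\oplus\cV)=0$.
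\end{defin}

For example, $(\cO,\cM)$ and $(\cM^*,\cO)$ are tilting pairs. Given a tilting pair, we write $\cP=\cU\oplus\cV$, $\Lambda=\End_X(\cP)$ and $\Psi=\RHom_X(\cP,-)$.

\begin{lemma}\label{generates}
For every tilting pair, $\cP$ is a tilting bundle.
\end{lemma}
\begin{proof}
We first show that if $x\in\mathrm{D}^-(\coh X)$ and $\Psi(x)=0$, then $x=0$. Let $y$ be the tensor product of $x$ with the Koszul complex on generators of $\m$. Then $\Psi(y)=0$, so by \eqref{two columns} each $\cH^ky\in\coh_\Cu X$ is killed by $\Psi$. Since $\mu(\cU)\neq\mu(\cV)$, \eqref{RR} gives $\cH^ky=0$. If $x\neq0$, this contradicts Nakayama's lemma applied to its top cohomology sheaf.

Now put $\cQ=\cO\oplus\cM$. The cone of the counit $\Psi(\cQ)\Lo_\Lambda\cP\to\cQ$ lies in $\mathrm{D}^-(\coh X)$, and is killed by $\Psi$ because $\Psi(\cP)=\Lambda$. So the counit is an isomorphism. Since $\cQ$ generates, so does $\cP$.
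\end{proof}

The non-isomorphic indecomposable summands of any tilting bundle form a basis of $K_0(\Perf X)$, since its endomorphism algebra is semiperfect. By \ref{S3}, there are therefore always exactly two of them.

For $\cF\in\coh_\Cu X$, let $t\cF$ be the sum of the images of all maps $\cP\to\cF$. It is a quotient of a finite sum of copies of $\cP$, so $\Ext^1_X(\cP,t\cF)=0$, and hence $\Hom_X(\cP,\cF/t\cF)=0$. By \eqref{RR},
\begin{equation}\label{gap}
\mu(t\cF)\geq\mu(\cV)\quad\mbox{and}\quad\mu(\cF/t\cF)\leq\mu(\cU),
\end{equation}
whenever the sheaf in question is nonzero.

\begin{prop}\label{simples}
Let $(\cU,\cV)$ be a tilting pair, and let $[\cV]\subset\Lambda$ be the ideal of maps which factor through a sum of copies of $\cV$.
\begin{enumerate}
\item\label{simples 1} If $\cF$ is semistable, then either $\mu(\cF)\geq\mu(\cV)$ and $\Ext^1_X(\cP,\cF)=0$, or $\mu(\cF)\leq\mu(\cU)$ and $\Hom_X(\cP,\cF)=0$.
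\item\label{simples 2} The two simple $\Lambda$-modules are $\Psi(\cS)$ and $\Psi(\widetilde\cS[1])$, where $\cS$ and $\widetilde\cS$ are stable of slopes $\mu(\cV)$ and $\mu(\cU)$ respectively.
\item\label{simples 3} The algebra $\Lambda/[\cV]$ is finite dimensional, and $\Psi$ identifies the category of semistable sheaves of slope $\mu(\cV)$ with $\md\Lambda/[\cV]$. In particular, $\cS$ is the only stable sheaf of its slope.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{gap} and semistability, $t\cF$ is either $\cF$ or $0$. These are the two cases.

(2), (3) Let $\cW$ be $\cU$ or $\cV$, and let $0\neq\cF\in\coh_\Cu X$. We claim that
\[
\RHom_X(\cW,\cF)=0\iff\cF\mbox{ is semistable of slope }\mu(\cW).
\]
If the left side holds, then $\chi(\cW,\cF)=0$, and every subsheaf $\cG$ has $\Hom_X(\cW,\cG)=0$ and so $\chi(\cW,\cG)\leq0$. By \eqref{RR} the right side follows. Conversely, if the right side holds, then $\RHom_X(\cW,\cF)$ has Euler characteristic zero, and by (1) it lies in a single degree.

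The algebra $\Lambda$ is basic and finite over $R$, so its two simples are one-dimensional. Let $x$ correspond to one of them. The cohomology sheaves of $x$ are killed by $\m$, and by \eqref{two columns} the groups $\Ext^*_X(\cP,\cH^kx)$ have total dimension one. As $\Psi$ kills no nonzero sheaf, $x$ is a shift of a single sheaf. That sheaf is killed by $\RHom_X(\cV,-)$ for one simple, and by $\RHom_X(\cU,-)$ for the other. By the claim we obtain semistable sheaves $\cS$ and $\widetilde\cS$ of the stated slopes, and (1) determines the shifts.

By (1) and the claim, $\Psi$ sends semistable sheaves of slope $\mu(\cV)$ to finite dimensional modules killed by $[\cV]$. Conversely, such a module is an iterated extension of $\Psi(\cS)$, so it comes from an iterated extension of $\cS$. This is an equivalence of abelian categories, so $\cS$ is the unique stable sheaf of its slope. The same argument with $\Psi(-[1])$ shows that $\widetilde\cS$ is stable. Finally, $\cU$ and $\cV$ are locally free on $X^\circ$, so the finite $R$-module $\Lambda/[\cV]$ is supported at $\m$.
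\end{proof}

\begin{lemma}\label{unique}
If two tilting pairs $(\cU,\cV)$ and $(\cU_1,\cV_1)$ have the same slopes, then $\cU\cong\cU_1$ and $\cV\cong\cV_1$.
\end{lemma}
\begin{proof}
Put $\cQ=\cU_1\oplus\cV_1$ and $\cF=\cQ/\m\cQ$. The sheaf $\cF/t\cF$ is a quotient of $\cQ$, so $\Ext^1_X(\cV_1,\cF/t\cF)=0$. If it is nonzero, its slope is at least $\mu(\cV_1)=\mu(\cV)$, contrary to \eqref{gap}. Hence $\cF=t\cF$, and by right exactness
\[
\Ext^1_X(\cP,\cQ)\otimes_RR/\m=\Ext^1_X(\cP,\cF)=0.
\]
By Nakayama's lemma $\Ext^1_X(\cP,\cQ)=0$, and by symmetry $\Ext^1_X(\cQ,\cP)=0$. So $\cP\oplus\cQ$ is tilting, and has only two indecomposable summands up to isomorphism.
\end{proof}

\subsection{The Vector Bundle Helix}

\begin{lemma}\label{mutate}
For every tilting pair $(\cU,\cV)$, there is an exact sequence $0\to\cU\to\cV^{\oplus n}\to\cW\to0$ such that $(\cV,\cW)$ is a tilting pair.
\end{lemma}
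\begin{proof}
Choose $u\colon\cU\to\cV^{\oplus n}$ through which every map $\cU\to\cV$ factors, with $n$ minimal. This is possible as $\Hom_X(\cU,\cV)$ is finite over $R$.

For a closed point $z$, consider the module $M=\Psi(\cO_z)$. By \ref{simples}\eqref{simples 3}, the surjection $M\to M/M[\cV]$ corresponds to a map from $\cO_z$ to a pure one-dimensional sheaf or to zero. It therefore vanishes, and $M=M[\cV]$. Thus every map $\cU\to\cO_z$ is a sum of maps factoring through $\cV$, and so factors through $u$. This says that $u$ is injective on the fibre at $z$. Hence $u$ is injective, and its cokernel $\cW$ is a vector bundle.

We have $\Ext^1_X(\cW,\cV)=0$ by the choice of $u$. Since $\cW$ is a quotient of $\cV^{\oplus n}$, right exactness gives $\Ext^1_X(\cV\oplus\cW,\cW)=0$. The bundle $\cV\oplus\cW$ generates $\cU$, so it is tilting.

Suppose that $\cV$ were a summand of $\cW$. Its inclusion would lift to $\cV^{\oplus n}$, since $\Ext^1_X(\cV,\cU)=0$. The composite $\cV^{\oplus n}\to\cW\to\cV$ would then split, and $u$ would factor through its kernel $\cV^{\oplus n-1}$, contrary to minimality. As a tilting bundle has just two indecomposable summands up to isomorphism, $\cW$ is thus a sum of copies of one indecomposable. The classes $[\cV]$ and $[\cW]=n[\cV]-[\cU]$ form a basis of $K_0(\Perf X)$, so there is only one copy. Finally, $\mu(\cU)<\mu(\cV)$ and the exact sequence give $\mu(\cV)<\mu(\cW)$.
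\end{proof}

\begin{thm}\label{helix}
There are vector bundles $\{\cV_i\}_{i\in\mathbb{Z}}$, with $\mu(\cV_i)=\mu_i$, such that the following hold.
\begin{enumerate}
\item\label{helix 1} Up to isomorphism, the tilting pairs are exactly the $(\cV_{i-1},\cV_i)$.
\item\label{helix 2} $\cV_{-1}\cong\cM^*$, $\cV_0=\cO$, $\cV_1=\cM$, and $\cV_{i+N}\cong\cV_i\otimes\cO(1)$.
\item\label{helix 3} There are exact sequences $0\to\cV_{i-1}\to\cV_i^{\oplus n_i}\to\cV_{i+1}\to0$.
\item\label{helix 4} The sheaf $\cS_i$ is the unique stable sheaf of slope $\mu_i$. The simple modules of the tilting bundle $\cP_i=\cV_{i-1}\oplus\cV_i$ correspond to $\cS_{i-1}[1]$ and $\cS_i$.
\end{enumerate}
\end{thm}
\begin{proof}
By \ref{slopes} and \ref{simples}, the slopes of a tilting pair lie in $\Far$, and no element of $\Far$ lies strictly between them. Starting from $(\cO,\cM)$ and applying \ref{mutate} repeatedly, we therefore obtain $\cV_i$ of slope $\mu_i$ for all $i\geq0$. By \ref{unique}, these satisfy $\cV_{i+N}\cong\cV_i\otimes\cO(1)$, and we use this rule to define $\cV_i$ for $i<0$. Parts (1)--(3) follow from \ref{unique} and the construction. Part (4) follows from \ref{slopes} and \ref{simples}.
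\end{proof}

\begin{remark}
The determinant of the ranks and degrees of $(\cV_{i-1},\cV_i)$ is independent of $i$ by \eqref{helix 3}, and it equals $1$ for $(\cO,\cM)$. So $\rk\cV_i$ is the denominator of $\mu_i$, which gives a closed formula for the ranks tabulated in \cite[2.6]{DW}. We will not need the ranks or the numbers $n_i$.
\end{remark}

\section{Strict Transforms}

For a reflexive sheaf $\cG$ on $X$, let $\cG^+$ be the reflexive sheaf on $X^+$ which agrees with $\cG$ on $X^\circ$. Maps between reflexive sheaves are determined on $X^\circ$, so there are identifications
\begin{equation}\label{same Hom}
\Hom_X(\cG_1,\cG_2)=\Hom_{X^+}(\cG_1^+,\cG_2^+),
\end{equation}
compatible with composition. This section shows that strict transform reverses the vector bundle helix. The main point is local freeness at the singular points of $X^+$.

\subsection{Two Local Lemmas}
Let $A$ be the completed local ring of $X$ at a closed point, and let $G_0(A)$ be the Grothendieck group of finitely generated $A$-modules.

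\begin{lemma}\label{torsion}
Every $A$-module which is finitely generated and supported on $\Cu$ has class zero in $G_0(A)\otimes\mathbb{Q}$.
\end{lemma}
\begin{proof}
Let $\mathfrak{p}$ be the ideal of $\Cu$. Such a module is filtered by $A/\mathfrak{p}$ and the residue field. The residue field has class zero, being the quotient of the discrete valuation ring $A/\mathfrak{p}$ by a uniformiser. By \ref{S2}, the ring $A/g$ is regular or ADE, so its class group is finite. Hence some $\varphi\in A/g$ has divisor $k\Cu$ with $k>0$. Then $k[A/\mathfrak{p}]=[A/(g,\varphi)]=[A/g]-[A/g]=0$.
\end{proof}

\begin{lemma}\label{free}
Let $B$ be a maximal Cohen--Macaulay $A$-module with $\Ext^1_A(B,B)=0$. If $[B]$ is a multiple of $[A]$ in $G_0(A)\otimes\mathbb{Q}$, then $B$ is free.
\end{lemma}
\begin{proof}
The singularity category of $A$ is the stable category of maximal Cohen--Macaulay modules \cite{Buch}. Its morphism spaces $\underline{\Hom}$ are finite dimensional as the singularity is isolated, and $[2]\cong\Id$ as $A$ is a hypersurface \cite{Eis}. So the function
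\[
\theta(M)=\dim\underline{\Hom}(M,B)-\dim\underline{\Hom}(M,B[1])
\]
is additive on short exact sequences of finitely generated modules. It vanishes on $A$, and hence on $B$. Since $\underline{\Hom}(B,B[1])=\Ext^1_A(B,B)=0$, we obtain $\underline{\Hom}(B,B)=0$. Thus $B$ is free.
\end{proof}

\subsection{Flopping the Helix}
Everything so far applies equally to $X^+$. Write $\cV_i'$ and $\cP_i'$ for the bundles of \ref{helix} on $X^+$.

\begin{thm}\label{transform}
For all $i\in\mathbb{Z}$, we have $\cV_i^+\cong\cV'_{-i}$. In particular $\cP_i^+\cong\cP'_{1-i}$ is a tilting bundle.
\end{thm}
\begin{proof}
\step{1} We show that $\Ext^1_{X^+}(\cP_i^+,\cP_i^+)$ and $\sExt^1_{X^+}(\cP_i^+,\cP_i^+)$ vanish. Put $\Lambda=\End_X(\cP_i)$. Since $\sEnd(\cP_i)$ is self-dual and has no higher cohomology, Grothendieck duality gives $\RHom_R(\Lambda,R)\cong\Lambda$. So $\Lambda$ is a maximal Cohen--Macaulay $R$-module, and
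\[
\Ext^1_{X^\circ}(\cP_i,\cP_i)=\rH^1(X^\circ,\sEnd(\cP_i))=\rH^2_\m(\Lambda)=0.
\]
Any self-extension of $\cP_i^+$ therefore splits over $X^\circ$. Its middle term is reflexive, so the splitting extends over $X^+$. This proves the first vanishing.

The sheaf $\sExt^1_{X^+}(\cP_i^+,\cP_i^+)$ has finite support. As $\rH^2(X^+,-)=0$, its space of sections is a quotient of $\Ext^1_{X^+}(\cP_i^+,\cP_i^+)$. This proves the second vanishing.

\step{2} Let $A$ be the completed local ring of $X^+$ at a closed point, and let $B_i$ be the completed stalk of $\cV_i^+$. We claim that $[B_i]$ is a multiple of $[A]$ in $G_0(A)\otimes\mathbb{Q}$, for all $i\geq0$. The strict transforms of $\cO$ and $\cO(1)$ are line bundles. The $\cV_i$ are built from these by the exact sequences in \ref{S3} and \ref{helix}\eqref{helix 3}. The strict transform of each sequence is a complex with cohomology supported on the flopped curve. So the claim follows by induction, using \ref{torsion}.

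\step{3} We show by induction that $B_i$ is free for all $i\geq0$. This is clear for $i=0$. Suppose that $B_{i-1}$ is free. By Step 1,
\[
\Ext^1_A(B_i,A)=0\quad\mbox{and}\quad\Ext^1_A(B_i,B_i)=0.
\]
Being reflexive, $B_i$ has depth at least two, so by local duality the first equality makes it maximal Cohen--Macaulay. The second equality, Step 2 and \ref{free} then show that $B_i$ is free. By periodicity, $\cV_i^+$ is a vector bundle for all $i\in\mathbb{Z}$.

\step{4} The bundle $\cV_i^+$ is indecomposable by \eqref{same Hom}. Its determinant is the strict transform of $\det\cV_i$, so by \ref{S1} its slope is $-\mu_i=\mu_{-i}$. By Step 1, $(\cV_i^+,\cV_{i-1}^+)$ is thus a tilting pair on $X^+$. By \ref{unique} it is isomorphic to $(\cV'_{-i},\cV'_{1-i})$.
\end{proof}

\section{Monodromy on the SKMS}

Set $\Lambda_i=\End_X(\cP_i)=\End_{X^+}(\cP_i^+)$, and write $\Psi_i=\RHom_X(\cP_i,-)$ and $\Psi_i^+=\RHom_{X^+}(\cP_i^+,-)$. By \ref{helix} and \ref{transform}, we have equivalences
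\[
\sG_i=(\Psi_i^+)^{-1}\circ\Psi_i\colon\Db(\coh X)\to\Db(\coh X^+).
\]
This section compares them, and deduces the main theorems.

\subsection{Twist Functors}\label{twists}
Let $I_i=[\cV_i]\subset\Lambda_i$ and $\cE_i=\Psi_i^{-1}(\Lambda_i/I_i)$. By \ref{simples}\eqref{simples 3} and \ref{helix}\eqref{helix 4}, the sheaf $\cE_i$ is the projective cover of $\cS_i$ in the category of iterated self-extensions of $\cS_i$, and $\End_X(\cE_i)=\Lambda_i/I_i$. It is therefore the universal noncommutative deformation of $\cS_i$, as in \cite[\S3]{DW1}. Following \cite{DW1} and \cite[6.3]{DW}, set
\[
\Tw_{\cS_i}=\Psi_i^{-1}\circ\RHom_{\Lambda_i}(I_i,-)\circ\Psi_i.
\]
The sequence of bimodules $0\to I_i\to\Lambda_i\to\Lambda_i/I_i\to0$ gives a functorial triangle
\[
\RHom_{\Lambda_i}(\Lambda_i/I_i,-)\to\Id\to\RHom_{\Lambda_i}(I_i,-)\to.
\]
Its first arrow is the evaluation map for the module $\Lambda_i/I_i$, so across $\Psi_i$ it becomes \eqref{triangle}. In particular $\Tw_{\cS_i}$ depends only on $\cS_i$, and is the twist functor of \cite{DW}.

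\begin{thm}\label{twist is shift}
For all $i\in\mathbb{Z}$, there is a functorial isomorphism $\Tw_{\cS_i}\cong\sG_i^{-1}\circ\sG_{i+1}$. Hence $\Tw_{\cS_i}$ is an autoequivalence of $\Db(\coh X)$. Furthermore, $\cE_i$ is perfect.
\end{thm}
\begin{proof}
Consider the bimodules $H=\Hom_X(\cP_i,\cP_{i+1})$ and $H'=\Hom_X(\cP_{i+1},\cP_i)$. By \ref{helix}\eqref{helix 3}, $\cP_{i+1}$ is a quotient of a sum of copies of $\cV_i$, so $\RHom_X(\cP_i,\cP_{i+1})=H$. On $X^+$, \ref{transform} and \ref{helix}\eqref{helix 3} give an exact sequence
\begin{equation}\label{reverse}
0\to\cV_{i+1}^+\to(\cV_i^+)^{\oplus n}\to\cV_{i-1}^+\to0,
\end{equation}
so in the same way $\RHom_{X^+}(\cP_{i+1}^+,\cP_i^+)=H'$. Therefore
\[
\Psi_i\circ\Psi_{i+1}^{-1}\cong-\Lo_{\Lambda_{i+1}}H\quad\mbox{and}\quad\Psi^+_{i+1}\circ(\Psi^+_i)^{-1}\cong-\Lo_{\Lambda_i}H'.
\]
Composing these gives
\begin{equation}\label{composite}
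\Psi_i\circ(\sG_{i+1}^{-1}\circ\sG_i)\circ\Psi_i^{-1}\cong-\Lo_{\Lambda_i}\big(H'\Lo_{\Lambda_{i+1}}H\big).
\end{equation}

We claim that the bimodule map $H'\Lo_{\Lambda_{i+1}}H\to\Lambda_i$ given by composition is a quasi-isomorphism onto $I_i$. This can be checked on right modules. We compute all morphism spaces on $X^+$, using \eqref{same Hom}. Decompose
\[
H'=\Hom(\cP_{i+1}^+,\cV_i^+)\oplus\Hom(\cP_{i+1}^+,\cV_{i-1}^+).
\]
The first summand is projective over $\Lambda_{i+1}$, and tensoring it with $H$ gives the summand $\Hom(\cP_i^+,\cV_i^+)$ of $\Lambda_i$, which lies in $I_i$. Applying $\Hom(\cP_{i+1}^+,-)$ to \eqref{reverse} gives a projective resolution of the second summand. Tensoring this resolution with $H$ gives the complex
\[
\Hom(\cP_i^+,\cV_{i+1}^+)\to\Hom(\cP_i^+,\cV_i^+)^{\oplus n}.
\]
By left exactness of $\Hom(\cP_i^+,-)$ on \eqref{reverse}, this map is injective and its cokernel embeds in $\Hom(\cP_i^+,\cV_{i-1}^+)$. The image of the cokernel consists of maps factoring through $(\cV_i^+)^{\oplus n}$. So $H'\Lo_{\Lambda_{i+1}}H$ lies in degree zero, and embeds in $I_i$. Its image is all of $I_i$, because $\cV_i$ is a summand of $\cP_{i+1}$. This proves the claim.

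Thus the equivalence \eqref{composite} is $-\Lo_{\Lambda_i}I_i$. Its inverse is its right adjoint $\RHom_{\Lambda_i}(I_i,-)$, which proves the first statement. The equivalence sends $\Lambda_i$ to $I_i$, so $I_i$ is perfect. Hence so are $\Lambda_i/I_i$ and $\cE_i$.
\end{proof}

\subsection{The Action}

\begin{thm}\label{action}
The groupoid $\pi_1(\SK,\{p,p^+\})$ acts on $\Db(\coh X)$ and $\Db(\coh X^+)$ by
\[
\gamma_i\mapsto\sG_i,\qquad\alpha\mapsto-\otimes\cO_X(-1),\qquad\alpha^+\mapsto-\otimes\cO_{X^+}(-1).
\]
This action has the properties stated in \ref{main one} and \ref{main two}.
\end{thm}
\begin{proof}
The space $\SK$ deformation retracts onto a graph made of the two loops $\alpha,\alpha^+$ and the edges $\gamma_0,\hdots,\gamma_{N-1}$. So the groupoid is free on these, and the other $\gamma_i$ are given by $\gamma_{i+N}=\alpha^+\gamma_i\alpha$. The functor $\sG_i=\RHom_X(\cP_i,-)\Lo_{\Lambda_i}\cP_i^+$ depends only on the isomorphism class of $\cP_i$. Since $\cP_{i+N}\cong\cP_i\otimes\cO_X(1)$, with strict transform $\cP_i^+\otimes\cO_{X^+}(-1)$, we have
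\[
\sG_{i+N}\cong\big(-\otimes\cO_{X^+}(-1)\big)\circ\sG_i\circ\big(-\otimes\cO_X(-1)\big).
\]
Hence the action exists.

By \ref{S4} and \ref{helix}\eqref{helix 2}, $\sG_0\cong\sF$. By \ref{twist is shift}, the loop $q_i=\gamma_i^{-1}\gamma_{i+1}$ acts by $\Tw_{\cS_i}$. The loops $q_-=\alpha$ and $q_+=\gamma_0^{-1}\alpha^+\gamma_0$ act as stated by construction. This proves \ref{main one}.

Let $\sG_i'$ be the equivalences obtained by exchanging the roles of $X$ and $X^+$. By \ref{transform}, $\sG_i'\cong\sG_{1-i}^{-1}$. Applying \ref{S4} and \ref{twist is shift} to $X^+$ gives
\[
\sF^+\cong\sG_0'\cong\sG_1^{-1}\quad\mbox{and}\quad\Tw_{\cS_i'}\cong(\sG_i')^{-1}\circ\sG_{i+1}'\cong\sG_{1-i}\circ\sG_{-i}^{-1}.
\]
These are the remaining assertions of \ref{main two}.
\end{proof}

\end{document}
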